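\documentclass[acmsmall,screen,nonacm]{acmart}
\usepackage{amsmath}
\AtEndPreamble{%
\theoremstyle{acmplain}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{acmdefinition}
\newtheorem{remark}[theorem]{Remark}}
\newcommand{\setN}{\mathbb{N}}
\newcommand{\setZ}{\mathbb{Z}}
\newcommand{\setQ}{\mathbb{Q}}
\newcommand{\setR}{\mathbb{R}}
\newcommand{\setA}{\mathbb{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\FLe}{\mathrm{FL}_e}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\oc}{\mathord{!}}

\begin{document}

\title{Deciding Commutative Substructural Logics without Infinite Antichains
via Semilinear Invariants with Algebraic Slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Multiplicative exponential linear logic was recently proved decidable by means
of semilinear inductive invariants. Adding the additive connectives makes it
undecidable. We show that invariants still decide a large family of logics with
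additives. A class of commutative residuated lattices defined by finitely many
analytic clauses has a decidable universal theory as soon as no finitely
generated submonoid of a member contains an infinite antichain. Bounds,
involution and exponentials are allowed. In particular, uninorm logic and
involutive uninorm logic are decidable, which answers a question dating from
their introduction in 2007. So is full propositional linear logic with a
prelinearity axiom. The invariants are semilinear sets whose bounding
hyperplanes may have irrational algebraic slopes.
\end{abstract}

\maketitle

\section{Introduction}

\paragraph{Context.}
In a substructural logic, assumptions are resources that cannot be copied or
discarded at will. When their order is irrelevant, a list of assumptions is a
vector of natural numbers, and proof search becomes a reachability problem for
a counter system. Multiplicative connectives split a vector between two
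premises, as branching vector addition systems (BVAS) do~\cite{GGS04}. Additive
connectives hand the same vector to both premises, which amounts to
alternation~\cite{LMSS92,LS15}.

Bizi\`ere, Leroux and Sutre~\cite{BLS26} recently proved that BVAS reachability
is decidable, and with it provability in multiplicative exponential linear
logic. Following the method of Leroux~\cite{Ler11}, they show that every
unreachable configuration lies outside a semilinear inductive invariant. One
then searches for a run and for an invariant at the same time.

No such theorem holds for the additives in general. Full propositional linear
logic is undecidable, and so is deducibility from finitely many assumptions in
$\FLe$, its intuitionistic fragment without exponentials~\cite{LMSS92}. The
latter problem stays undecidable for most extensions of $\FLe$ by a structural
rule~\cite{GSJ22}. We ask which logics with additives can be decided by
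invariants, and we give a general sufficient condition.

\paragraph{Decidability through Well-Quasi-Orders.}
The standard positive results go back to Kripke~\cite{Kri59}. They assume
contraction, weakening, or more generally a \emph{knotted} axiom $x^m\le x^n$.
Such an axiom makes the order on contexts, or its converse, a well-quasi-order.
This yields terminating proof search or finite
countermodels~\cite{Kop01,BvA02,vA05}. The approach extends to logics obtained
by adding analytic hypersequent rules~\cite{Ram20,BLR21}.

\paragraph{Challenges beyond Well-Quasi-Orders.}
The best-known logic outside the scope of this approach is \emph{uninorm logic}
UL, introduced by Metcalfe and Montagna~\cite{MM07}. It is the logic of totally
ordered models of $\FLe$, and also of the residuated commutative monoids on the
ordered interval $[0,1]$. It underlies the main commutative fuzzy logics. To our
knowledge, the decidability of UL and of its involutive version IUL has been
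open since their introduction; see~\cite{MOG08,MPT23} for background.

There are two obstacles. First, a total order can have infinite chains in both
directions, as in $\setZ$, and neither logic has the finite model
property~\cite{Wan13}. Second, the invariant given by a countermodel need not be
semilinear. In the ordered group $\setR$, the contexts that consist of $x$
copies of $1$ and $y$ copies of $-\sqrt2$ and that lie below the unit form the
half-plane $x\le\sqrt2\,y$. There are uncountably many sets of this kind, so
they cannot all be enumerated.

\paragraph{Contributions.}
A well-quasi-order has neither infinite descending chains nor infinite
antichains. We show that only the second condition is needed for decidability
(Theorem~\ref{thm:main}). The proof rests on two new results.
\begin{itemize}
\item Consider a translation-invariant quasi-order on $\setN^d$ that has no
infinite antichain and satisfies a mild uniformity condition. Each of its
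upward closed sets is a Boolean combination of residue classes and half-spaces
with real coefficients (Theorem~\ref{thm:geometry}).
\item If sets of this form satisfy a universal sentence of Presburger
arithmetic with predicates, then the coefficients can be chosen algebraic
(Theorem~\ref{thm:algebraic}). Such invariants can be enumerated and checked.
They cannot always be chosen rational.
\end{itemize}
It follows that UL and IUL are decidable, as are all their analytic extensions
and full linear logic with prelinearity (Corollary~\ref{cor:logics}). The same
theorem covers knotted axioms, orders of bounded width, and orders in which
every element is comparable with the unit. On the side of counter systems, we
can decide the existence of a safe inductive invariant of a given width, even in
the presence of alternation and zero tests (Theorem~\ref{thm:width}).

\paragraph{Related work.}
From~\cite{Ler11,BLS26} we take the search for invariants, and the plan of
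settling a full-dimensional part of the space before descending in dimension.
Our theorem neither uses nor implies the BVAS theorem, and it does not address
the questions on complexity and on extended BVAS raised in~\cite{BLS26}.

Analytic clauses are due to Ciabattoni, Galatos and Terui~\cite{CGT17}. The
passage between algebras and sets of vectors in Section~\ref{sec:frames} is the
usual one of phase semantics and residuated frames~\cite{Gir87,GJ13,CGT17}. We
include it for completeness. Total orders on the group $\setZ^d$ are classically
described by real linear forms~\cite{Rob85}. Totally ordered commutative monoids
need not come from ordered groups~\cite{EKMMW01}, and
Theorem~\ref{thm:geometry} assumes neither cancellation nor totality. The
recursion on flat directions in Section~\ref{sec:algebraic} is that of
Lenstra~\cite{Len83}. The decidability part of Theorem~\ref{thm:algebraic} also
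follows from the work of Khachiyan and Porkolab~\cite{KP00}.

\section{Preliminaries}

We write $\setA$ for the field of real algebraic numbers, and $e_1,\dots,e_d$
for the unit vectors of $\setN^d$. The componentwise order on vectors is written
$\le$.

\paragraph{Orders}
A quasi-order $\sqsubseteq$ on $\setN^d$ is \emph{compatible} if
$x\sqsubseteq y$ implies $x+z\sqsubseteq y+z$. Two elements $x,y$ are
\emph{comparable} if $x\sqsubseteq y$ or $y\sqsubseteq x$. An \emph{antichain}
is a set of pairwise incomparable elements. A set $X$ is \emph{upward closed} if
$x\in X$ and $x\sqsubseteq y$ imply $y\in X$. The \emph{translates} of
$X\subseteq\setN^d$ are the sets $X-x=\{z\in\setN^d\mid x+z\in X\}$, where
$x\in\setN^d$.

\subsection{Discrete Sets}

A \emph{linear set} is the image of a map $\iota:\setN^k\to\setN^d$ of the form
$\iota(x)=b+Px$, where $b$ and the matrix $P$ have entries in $\setN$. We call
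$\iota$ a \emph{chart} if $P$ has rank $k$. A \emph{semilinear set} is a finite
union of linear sets. Semilinear sets are the sets definable in Presburger
arithmetic, and each is a finite union of images of charts~\cite{GS64,GS66}.

Let $F$ be a subfield of $\setR$. A subset of $\setN^d$ is
\emph{$F$-semilinear} if it is a finite Boolean combination of residue classes
$\{x\mid x\equiv r\bmod M\}$ and half-spaces $\{x\mid\ell(x)\ge0\}$, where
$\ell$ is an affine form with coefficients in $F$. By quantifier elimination for
Presburger arithmetic, the $\setQ$-semilinear sets are the semilinear sets.

\begin{fact}\label{fact:chart}
The image of an $\setR$-semilinear set under a chart is $\setR$-semilinear.
\end{fact}

Indeed, a chart $\iota$ is injective and maps residue classes to semilinear
sets. It has an affine left inverse, so it maps a half-space to the intersection
of $\iota(\setN^k)$ with a half-space.

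\begin{fact}\label{fact:level}
Let $\ell$ be a nonconstant real affine form on $\setR^n$. The set
$\{x\in\setZ^n\mid\ell(x)=0\}$ is empty or a coset of a subgroup of rank less
than $n$. In particular, its intersection with $\setN^n$ is semilinear.
\end{fact}

\subsection{Real Sets}

A subset of $\setR^p$ is \emph{$\setQ$-semialgebraic} if it is first-order
definable without parameters in the ordered field $\setR$. By Tarski's theorem,
such a set is given by sign conditions on finitely many rational polynomials,
and first-order sentences with parameters in $\setA$ are decidable. We use two
further classical results.

\begin{fact}[{\cite[Proposition 2.9.10 and Section 8.1]{BCR98}}, applied over
$\setA$]\label{fact:nash}
Every $\setQ$-semialgebraic subset of $\setR^p$ is a finite union of images of
analytic maps $(0,1)^r\to\setR^p$, with $r\ge0$, whose graphs are
$\setQ$-semialgebraic.
\end{fact}

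\begin{fact}[Khinchine's flatness theorem, see \cite{KL88}]\label{fact:flat}
For each $n\ge1$ there is a constant $f(n)$ with the following property. If a
compact convex set $K\subseteq\setR^n$ has nonempty interior and contains no
integer point, then some $c\in\setZ^n\setminus\{0\}$ satisfies
$c\cdot(x-y)\le f(n)$ for all $x,y\in K$.
\end{fact}

\section{Narrow Classes and Overview of the Approach}\label{sec:overview}

An \emph{$\FLe$-algebra} is a structure $(A,\wedge,\vee,\cdot,\to,1,0)$ in which
$(A,\wedge,\vee)$ is a lattice, $(A,\cdot,1)$ is a commutative monoid, $0$ is an
arbitrary constant, and
\[ a\cdot b\le c \iff a\le b\to c. \]
It is a \emph{chain} if its order is total. We consider three optional features.
\begin{itemize}
\item \emph{Bounds}: there are constants $\bot$ and $\top$ for the least and the
greatest element.
\item \emph{Involution}: $(a\to0)\to0=a$ holds for all $a$.
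\item \emph{Storage}: there is a unary operation $\oc$ with $\oc1=1$,
$\oc a\le a$, $\oc\oc a=\oc a$ and $\oc a\cdot\oc b=\oc(a\wedge b)$.
\end{itemize}
Elements of the form $\oc a$ are called \emph{open}. The storage laws imply that
open elements are idempotent, below $1$ and closed under products, and that
$\oc$ is monotone. A \emph{type} is a choice of features. With all three, we get
the algebraic models of classical propositional linear logic~\cite{Tro92}.

An \emph{analytic clause}~\cite{CGT17} is a universally quantified implication
\begin{equation}\label{eq:clause}
 s_1\le z_1\text{ and }\cdots\text{ and }s_m\le z_m
 \quad\Longrightarrow\quad
 t_1\le y_1\text{ or }\cdots\text{ or }t_n\le y_n
\end{equation}
of the following shape. The terms $s_i$ and $t_j$ are possibly empty products of
variables $x_1,\dots,x_r$, and each $x_l$ occurs exactly once in $t_1\cdots t_n$.
Each $y_j$ is either $0$ or a further variable, and these further variables are
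distinct. Each $z_i$ is $0$ or one of the $y_j$. Such clauses are the algebraic
form of the analytic structural rules of hypersequent calculi.

An \emph{analytic class} is the class of all algebras of a given type that
satisfy a given finite set of analytic clauses. A class is \emph{narrow} if no
finitely generated submonoid of any member contains an infinite antichain. We
can now state our main result.

\begin{theorem}\label{thm:main}
Every narrow analytic class has a decidable universal theory.
\end{theorem}

The next two lemmas supply examples. The first is a standard linearization.

\begin{lemma}\label{lem:linearize}
Consider a sentence ``for all $\bar x$, $t_1\le s_1$ or $\cdots$ or
$t_n\le s_n$'', where the $t_j$ and $s_j$ are products of variables and each
variable occurs in some $t_j$. It is equivalent to an analytic clause.
\end{lemma}
\begin{proof}
Replace the occurrences of each variable $x$ in $t_1\cdots t_n$ by distinct
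copies of $x$, obtaining $t_1',\dots,t_n'$. The conclusions of the clause are
$t_j'\le y_j$. Its premises are the inequalities $s\le y_j$, where $s$ is
obtained from $s_j$ by replacing each occurrence of a variable by any of its
copies. The clause implies the sentence: give all copies of $x$ the value of
$x$, and put $y_j=s_j$. Conversely, apply the sentence with each $x$ set to the
join of its copies. Then $t_j'\le t_j$. Products distribute over joins, so the
premises give $s_j\le y_j$.
\end{proof}

\begin{lemma}\label{lem:examples}
Each of the following conditions is expressible by an analytic clause, and every
class that satisfies it is narrow.
\begin{enumerate}
\item Among any $k+1$ elements, two are comparable (for a fixed $k\ge1$).
\item For every $x$, the power $x^n$ is comparable with $1$ (for a fixed
$n\ge1$).
\item For every $x$, we have $x^m\le x^n$ (for fixed $m\ge1$ and $n\ne m$).
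\end{enumerate}
\end{lemma}
\begin{proof}
Lemma~\ref{lem:linearize} applies to all three conditions, and narrowness is
clear for the first. Let $h:\setN^d\to A$ be a monoid homomorphism, and let
$x_1,x_2,\dots$ be a sequence in $\setN^d$. Under (2), Dickson's lemma gives
$i<j$ and $u\in\setN^d$ with $x_j=x_i+nu$. Then $h(x_j)=h(x_i)h(u)^n$ is
comparable with $h(x_i)$. Under (3), pass to a subsequence in which each
coordinate is either constant, or increasing, at least $\max(m,n)$, and constant
modulo $|m-n|$. Along it, $h$ is nondecreasing if $m<n$ and nonincreasing if
$m>n$.
\end{proof}

Condition (1) with $k=1$ defines chains. It yields the following consequences,
proved in Section~\ref{sec:wrapup}.

\begin{corollary}\label{cor:logics}
The following are decidable:
\begin{enumerate}
\item the universal theory of every analytic class of chains, of any type;
\item provability, and deducibility from finitely many assumptions, in
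$\mathrm{UL}$ and in $\mathrm{IUL}$;
\item provability in full propositional classical linear logic extended with the
axiom scheme $\oc(A\multimap B)\oplus\oc(B\multimap A)$.
\end{enumerate}
\end{corollary}

We describe countermodels by sets of vectors. A \emph{constraint} on predicates
$D_1,\dots,D_q\subseteq\setN^d$ is a sentence
$\forall x_1,\dots,x_n\in\setN:F$, where $F$ is a Boolean combination of
Presburger conditions and of atoms $\tau\in D_i$. Here $\tau$ is a $d$-tuple of
affine terms with coefficients in $\setN$. A finite conjunction of constraints
is again a constraint. For instance, being an inductive invariant of a BVAS that
avoids a given configuration is a constraint. The same holds for Minsky
machines, with one predicate per state, so satisfiability of constraints is
undecidable.

Theorem~\ref{thm:main} is proved in three steps. The first one turns
countermodels into models of a constraint, and back.

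\begin{lemma}\label{lem:frames}
Given an analytic class $\K$ and a quantifier-free formula $\theta$ in its
language, one can compute a dimension $d$ and a constraint $\Sigma$ with the
following properties.
\begin{enumerate}
\item If $\theta$ is satisfiable in $A\in\K$, then there are a monoid
homomorphism $h:\setN^d\to A$ and a model of $\Sigma$ in which each predicate
has the form $\{m\mid h(m)\le a\}$ with $a\in A$.
\item If $\Sigma$ has a model, then $\theta$ is satisfiable in some member of
$\K$.
\end{enumerate}
\end{lemma}

The second step determines the shape of these predicates. Call a quasi-order on
$\setN^d$ \emph{narrow} if it is compatible and satisfies the two conditions
below.
\begin{enumerate}
\item[(N1)] It has no infinite antichain.
\item[(N2)] There is $k\ge1$ such that, for every $u\in\setN^d$, the vectors
$iu$ and $ju$ are comparable for some $0\le i<j\le k$.
\end{enumerate}

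\begin{theorem}\label{thm:geometry}
Every set that is upward closed for a narrow quasi-order on $\setN^d$ is
$\setR$-semilinear.
\end{theorem}

\begin{example}
Condition (N2) alone is not enough. Let $X=\{(x,y)\in\setN^2\mid x\le2^y\}$, and
order vectors by inclusion of the corresponding translates of $X$. For
$u=(a,b)$, we have $2u\sqsubseteq u$ if $b=0$, and $u\sqsubseteq2u$ otherwise.
The set $X$ is upward closed, but it is not $\setR$-semilinear.
\end{example}

The third step reduces an uncountable supply of candidates to a countable one.

\begin{theorem}\label{thm:algebraic}
If a constraint has a model made of $\setR$-semilinear sets, then it has a model
made of $\setA$-semilinear sets. Moreover, it is decidable whether given
$\setA$-semilinear sets satisfy a given constraint.
\end{theorem}

\begin{example}
The field $\setA$ cannot be replaced by $\setQ$. Consider the constraint
\[ (x,y)\ne(0,0)\ \Longrightarrow\
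   \bigl((x,y)\in D\iff(x+2y,\,x+y)\notin D\bigr). \]
The map $(x,y)\mapsto(x+2y,x+y)$ multiplies $x-\sqrt2\,y$ by $1-\sqrt2$, so the
half-plane $x>\sqrt2\,y$ is a model. A semilinear set is constant on
$\{(x,y)\in M\setN^2\mid y\ge M,\ |x-\sqrt2\,y|\le y/M\}$ for a suitable $M$.
This set is nonempty and is mapped into itself. Hence there is no semilinear
model.
\end{example}

Sections~\ref{sec:geometry} and~\ref{sec:algebraic} prove the two theorems,
Section~\ref{sec:frames} proves Lemma~\ref{lem:frames}, and
Section~\ref{sec:wrapup} combines them.

\section{Geometry of Narrow Quasi-Orders}\label{sec:geometry}

Call a subset of $\setN^k$ \emph{thin} if it is semilinear and covered by
finitely many affine hyperplanes. We derive Theorem~\ref{thm:geometry} from the
following lemma, which describes an upward closed set outside a thin set.

\begin{lemma}\label{lem:generic}
Let $k\ge1$, and let $\sqsubseteq$ be a compatible quasi-order on $\setN^k$ with
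no infinite antichain, such that $u$ and $2u$ are comparable for every $u$.
Every upward closed set agrees with an $\setR$-semilinear set outside a thin
set.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:geometry}]
The pullback of $\sqsubseteq$ along a chart $\iota$ relates $x$ to $y$ when
$\iota(x)\sqsubseteq\iota(y)$. It is compatible and inherits (N1), and preimages
of upward closed sets are upward closed for it. It also inherits the property
that $u$ and $2u$ are always comparable.

Suppose first that $\sqsubseteq$ has this last property, and let $X$ be upward
closed. We use induction on $d$, the case $d=0$ being trivial. By
Lemma~\ref{lem:generic}, it suffices to show that $X\cap\Delta$ is
$\setR$-semilinear when $\Delta$ is thin. Write $\Delta$ as a finite union of
images of charts. Their domains have dimension less than $d$, because finitely
many hyperplanes cannot cover a linear set with $d$ independent periods. Each
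set $\iota^{-1}(X)$ is $\setR$-semilinear by induction, and
Fact~\ref{fact:chart} concludes.

In general, take $k$ from (N2) and put $N=k!$. If $iu\sqsubseteq ju$ with
$i<j\le k$, then $nu\sqsubseteq(n+j-i)u$ for all $n\ge i$. Hence
$Nu\sqsubseteq2Nu$. Likewise, $ju\sqsubseteq iu$ gives $2Nu\sqsubseteq Nu$. So
the first case applies to the pullbacks along the charts $x\mapsto r+Nx$ with
$r\in\{0,\dots,N-1\}^d$. Their images cover $\setN^d$.
\end{proof}

For the rest of this section, we fix $\sqsubseteq$ as in
Lemma~\ref{lem:generic}, an upward closed set $X$, and its complement $Y$. Note
that $Y$ is downward closed.

A point is \emph{$n$-deep} if all its coordinates are at least $n$. A property
holds \emph{for all deep points} if, for some $n$, it holds for all $n$-deep
points. A set is \emph{cofinal} if it contains an $n$-deep point for every $n$.
The points that are not $n$-deep form a thin set. Thus the lemma is trivial if
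$X$ or $Y$ is not cofinal, and we assume that both are cofinal.

\subsection{A Monotone Linear Form}

Let
\[ C=\{v\in\setZ^k\mid x\sqsubseteq x+v\text{ for some }x\in\setN^k
   \text{ with }x+v\in\setN^k\}. \]
By compatibility, if $v\in C$ then $x\sqsubseteq x+v$ for all deep $x$. It
follows that $C$ is a submonoid of $\setZ^k$. Since $u$ and $2u$ are comparable,
every $u\in\setN^k$ satisfies $u\in C$ or $-u\in C$.

Suppose that the convex cone generated by $C$ is $\setR^k$. Then each $\pm e_i$
is a nonnegative rational combination of elements of $C$. So there is $M\ge1$
with $\pm Me_i\in C$ for all $i$, and for all deep $x$ we have
$x\in X\iff x+Me_i\in X$. Hence $X$ agrees on deep points with a union of
residue classes modulo $M$, and the lemma holds.

From now on we assume that this cone is not $\setR^k$. It then lies in a closed
half-space, so some nonzero real linear form $w$ is nonnegative on $C$. We get
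two properties.
\begin{enumerate}
\item[(W1)] If $x\sqsubseteq y$, then $w(x)\le w(y)$.
\item[(W2)] Let $u\in\setN^k$. If $w(u)>0$, then $u\in C$. If $w(u)<0$, then
$-u\in C$.
\end{enumerate}
Define two thresholds in $[-\infty,+\infty]$ by
\[ \theta_Y=\lim_{n\to\infty}\sup\{w(y)\mid y\in Y\text{ is $n$-deep}\},\qquad
   \theta_X=\lim_{n\to\infty}\inf\{w(x)\mid x\in X\text{ is $n$-deep}\}. \]
The situation has a symmetry, which replaces $(\sqsubseteq,X,Y,w)$ by
$(\sqsupseteq,Y,X,-w)$. It turns $C$ into $-C$ and $\theta_Y$ into $-\theta_X$.

\subsection{Construction of an Antichain}

The next lemma is the only place where (N1) is used.

\begin{lemma}\label{lem:antichain}
The set $\{x\in X\mid w(x)<\theta_Y\}$ is not cofinal in either of the following
cases:
\begin{enumerate}
\item $\theta_Y=+\infty$;
\item $\theta_Y$ is finite, $w(\setZ^k)$ is dense in $\setR$, and $C$ contains
every $v\in\setZ^k$ with $w(v)>0$.
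\end{enumerate}
\end{lemma}
\begin{proof}
Assume that this set is cofinal. We construct $p_1,z_1,p_2,z_2,\dots$ in
$\setN^k$ such that
\begin{enumerate}
\item[(a)] $w(p_1)<w(p_2)<\cdots$;
\item[(b)] $p_i+z_i\in X$ for all $i$, and $p_j+z_i\in Y$ for all $i<j$;
\item[(c)] $w(p_j+z_i)<\theta_Y$ for all $i\le j$.
\end{enumerate}
Let $i<j$. Then $p_j\not\sqsubseteq p_i$ by (a) and (W1). Also
$p_i\not\sqsubseteq p_j$, since otherwise $p_i+z_i\sqsubseteq p_j+z_i$, which
contradicts (b). So the $p_i$ form an infinite antichain, a contradiction.

Start with $p_1=0$ and any $z_1\in X$ with $w(z_1)<\theta_Y$. Suppose that the
sequence is built up to index $j$. We choose $v\in\setZ^k$ such that
\[ w(p_j)+w(v)<\theta_Y,\qquad\text{and}\qquad
   v-z_i\in C\ \text{ and }\ w(v-z_i)>0\ \text{ for all }i\le j. \]
In case (1), some $u\in\setN^k$ has $w(u)>0$, and by (W2) we may take
$v=z_1+\dots+z_j+Mu$ for a large $M$. In case (2), the interval from
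$\max_{i\le j}w(z_i)$ to $\theta_Y-w(p_j)$ has nonempty interior by (c). We take
any $v$ with $w(v)$ in this interior.

Let $y_n\in Y$ be $n$-deep points with $w(y_n)\to\theta_Y$. Put
$p_{j+1}=y_n-v$, where $n$ is large enough for the following to hold.
\begin{itemize}
\item The vector $p_{j+1}$ is in $\setN^k$, and $p_{j+1}+z_i\sqsubseteq y_n$ for
all $i\le j$. This is possible because the differences $v-z_i$ lie in $C$ and do
not depend on $n$. It follows that $p_{j+1}+z_i\in Y$.
\item We have $w(p_{j+1})>w(p_j)$. This is possible because $w(y_n)-w(v)$ tends
to $\theta_Y-w(v)>w(p_j)$.
\item We have $w(p_{j+1}+z_i)=w(y_n)-w(v-z_i)<\theta_Y$ for all $i\le j$. This
is possible because $w(v-z_i)>0$.
\end{itemize}
Finally, by cofinality there is $x\in X$ with $x\ge p_{j+1}$ and
$w(x)<\theta_Y$. Put $z_{j+1}=x-p_{j+1}$. Conditions (a), (b) and (c) now hold
up to index $j+1$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:generic}}

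Since $X$ is cofinal, case (1) of Lemma~\ref{lem:antichain} shows that
$\theta_Y<+\infty$. By symmetry, $\theta_X>-\infty$. So there is a real $T$ such
that all deep points with $w>T$ are in $X$, and all deep points with $w<-T$ are
in $Y$.

The subgroup $w(\setZ^k)$ of $\setR$ is cyclic or dense. If it is cyclic, the
strip $\{x\in\setN^k\mid|w(x)|\le T\}$ is a finite union of level sets of $w$,
and it is thin by Fact~\ref{fact:level}. On deep points outside the strip, $X$
agrees with $\{w>T\}$, and we are done.

Suppose that $w(\setZ^k)$ is dense. If all $w(e_i)$ were nonnegative, we would
have $\theta_Y=+\infty$. If all were nonpositive, we would have
$\theta_X=-\infty$. So both signs occur. Some positive $w(e_i)$ and some
negative $w(e_j)$ have an irrational ratio, since otherwise the group would be
cyclic. By Kronecker's theorem, $w(\setN e_i+\setN e_j)$ is dense in $\setR$.
After a translation, we obtain that
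\begin{equation}\label{eq:dense}
 \text{for every $n$, the values of $w$ on $n$-deep points are dense in $\setR$.}
\end{equation}
Together with the choice of $T$, this shows that $\theta_X$ and $\theta_Y$ are
finite.

Let $v\in\setZ^k$ with $w(v)>0$. By~\eqref{eq:dense}, there is $u\in\setN^k$
with $u+v\in\setN^k$ and $-w(v)<w(u)<0$. By (W2), both $-u$ and $u+v$ lie in
$C$, so $v\in C$. Therefore case (2) of Lemma~\ref{lem:antichain} applies, and
so does its symmetric version. All deep points of $X$ satisfy $w\ge\theta_Y$,
and all deep points of $Y$ satisfy $w\le\theta_X$. In particular
$\theta_Y\le\theta_X$.

If $\theta_Y<s<t<\theta_X$, then deep points with $s<w<t$ belong neither to $X$
nor to $Y$, contradicting~\eqref{eq:dense}. Hence the two thresholds have a
common value $\theta$. The set $X$ agrees with $\{w>\theta\}$ on deep points
outside the level set $\{w=\theta\}$, which is thin. This proves the lemma.
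\qed

\section{From Real to Algebraic Coefficients}\label{sec:algebraic}

We now prove Theorem~\ref{thm:algebraic}. A \emph{system} is a finite set of
inequalities $\ell(x)\ge0$ or $\ell(x)>0$, where each $\ell$ is a real affine
form in $n$ variables. We first give finite reasons for which a system has no
integer solution. We then show that these reasons survive a suitable change of
coefficients.

\subsection{Systems without Integer Solutions}

\begin{lemma}\label{lem:trichotomy}
Let $S$ be a system with no integer solution, and let $K\subseteq\setR^n$ be its
set of real solutions. One of the following holds.
\begin{enumerate}
\item[(a)] The set $K$ is empty.
\item[(b)] There are $c\in\setZ^n\setminus\{0\}$ and $T\in\setN$ such that
$|c\cdot x|\le T$ on $K$.
\item[(c)] Some nonconstant form $\ell$ of $S$ vanishes on $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that (a) and (c) fail. Then $n\ge1$, and each nonconstant form of $S$ is
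positive at some point of $K$. The average of these points is interior to $K$.
(If all forms are constant, then $K=\setR^n$, which is excluded.)

Write the interior of $K$ as an increasing union of compact convex sets $K_t$
that all contain one ball of radius $\rho>0$. Fact~\ref{fact:flat} gives a
vector $c_t$ for each $K_t$, and $2\rho\|c_t\|\le f(n)$. So some vector $c$
equals $c_t$ for infinitely many $t$. The form $x\mapsto c\cdot x$ is then
bounded on the interior of $K$, and hence on $K$.
\end{proof}

In cases (b) and (c), Fact~\ref{fact:level} shows that integer solutions could
only lie in finitely many cosets of subgroups of rank less than $n$.
Parametrizing each coset by some $\setZ^{n'}$ gives a system in $n'<n$
variables. We call these the \emph{subsystems} attached to the case. The system
$S$ has an integer solution if and only if one of its subsystems does.

\begin{lemma}\label{lem:check}
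It is decidable whether a system with coefficients in $\setA$ has an integer
solution.
\end{lemma}
\begin{proof}
Search at the same time for an integer solution and for a true instance of (a),
(b) or (c). Each instance can be checked by Tarski's theorem, and one of the
searches succeeds by Lemma~\ref{lem:trichotomy}. In cases (b) and (c), recurse
on the subsystems. They are computable: in case (c), expanding $\ell$ in a basis
of a number field turns $\ell(x)=0$ into a rational linear system.
\end{proof}

\subsection{Changing the Coefficients}

Call $\mu\in\setR^p$ \emph{independent} if $1,\mu_1,\dots,\mu_p$ are linearly
independent over $\setQ$. Fix an independent $\lambda\in\setR^p$, and let $E$ be
the $\setQ$-span of $1,\lambda_1,\dots,\lambda_p$. For $\mu\in\setR^p$, let
$\sigma_\mu:E\to\setR$ be the $\setQ$-linear map that sends $1$ to $1$ and each
$\lambda_i$ to $\mu_i$. It is injective when $\mu$ is independent. If a form
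$\ell$ or a system $S$ has coefficients in $E$, we write $\ell_\mu$ or $S_\mu$
for the result of applying $\sigma_\mu$ to them.

\begin{lemma}\label{lem:stable}
Let $S$ be a system with coefficients in $E$ and no integer solution. There is a
$\setQ$-semialgebraic set $\Psi$ containing $\lambda$ such that $S_\mu$ has no
integer solution for any independent $\mu\in\Psi$.
\end{lemma}
\begin{proof}
We use induction on the number of variables. Take an instance of (a), (b) or (c)
that holds for $S$. Let $\Psi_0$ be the set of $\mu$ for which the same instance
holds for $S_\mu$. In case (b) this means the same $c$ and $T$, and in case (c)
it means that $\ell_\mu$ vanishes on the real solutions of $S_\mu$. The set
$\Psi_0$ is $\setQ$-semialgebraic and contains $\lambda$. In case (a), take
$\Psi=\Psi_0$.

In the other cases, let $\mu\in\Psi_0$ be independent. The integer solutions of
$S_\mu$ lie in the cosets obtained for $S$. This is clear in case (b). In case
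(c), it holds because $\ell_\mu(x)=\sigma_\mu(\ell(x))$ for $x\in\setZ^n$, and
$\sigma_\mu$ is injective. Parametrizing a coset is an integer affine
substitution, so it commutes with $\sigma_\mu$. Hence an integer solution of
$S_\mu$ gives one of $S'_\mu$ for some subsystem $S'$ of $S$. Let $\Psi$ be the
intersection of $\Psi_0$ with the sets given by induction for the subsystems.
\end{proof}

\begin{lemma}\label{lem:point}
If a $\setQ$-semialgebraic set $\Psi\subseteq\setR^p$ contains an independent
point, then it contains an independent point of $\setA^p$.
\end{lemma}
\begin{proof}
By Fact~\ref{fact:nash}, the given point has the form $g(t^0)$, where
$g:(0,1)^r\to\Psi$ is analytic and has a $\setQ$-semialgebraic graph. Such a map
sends algebraic points to algebraic points, so we may assume $r\ge1$. The set
\[ \Gamma=\{(c,t)\in\setR^{p+1}\times(0,1)^r\mid
   c_0+c_1g_1(t)+\dots+c_pg_p(t)=0\} \]
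is given by sign conditions on finitely many rational polynomials $P(c,t)$. Let
$\delta\ge1$ bound their degrees.

Fix a nonzero $c\in\setQ^{p+1}$. The function $c_0+\sum_ic_ig_i$ is analytic and
is nonzero at $t^0$, so its zero set $\Gamma_c$ has empty interior. Let
$t\in\Gamma_c$. If every polynomial $P(c,\cdot)$ were either identically zero or
nonzero at $t$, then $\Gamma_c$ would contain a neighbourhood of $t$. So $t$ is
a root of a nonzero rational polynomial of degree at most $\delta$.

Now put $M=(\delta+1)^r$ and $\xi=2^{1/M}$, and let
$t_i=\frac13\xi^{(\delta+1)^{i-1}}$ for $1\le i\le r$. The monomials in $t$ of
degree at most $\delta$ are nonzero rational multiples of distinct powers
$\xi^j$ with $0\le j<M$. They are linearly independent over $\setQ$, since
$X^M-2$ is irreducible. Hence $t\in(0,1)^r$ lies in no $\Gamma_c$ with $c$
rational and nonzero. The point $g(t)$ is thus algebraic and independent.
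\end{proof}

\subsection{Proof of Theorem~\ref{thm:algebraic}}

Consider a constraint $\Sigma$ and $\setR$-semilinear sets $D_1,\dots,D_q$,
given by formulas. Substitute these formulas into $\Sigma$, eliminate the
quantifiers in its Presburger conditions, and negate. Put the result in
disjunctive normal form. Then remove the congruences by trying all substitutions
$x=r+Mx'$, for a common modulus $M$. We obtain finitely many systems
$S^1,\dots,S^m$ such that the sets satisfy $\Sigma$ if and only if no $S^i$ has
an integer solution. If the sets are $\setA$-semilinear, this is decidable by
Lemma~\ref{lem:check}.

Suppose now that the sets satisfy $\Sigma$. Let $1,\lambda_1,\dots,\lambda_p$ be
a basis of the $\setQ$-span $E$ of $1$ and all coefficients in their formulas.
Let $D^\mu_1,\dots,D^\mu_q$ be the sets obtained by applying $\sigma_\mu$ to
these coefficients. The construction above only performs integer affine
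substitutions in the forms, so the systems it produces for the new sets are
$S^1_\mu,\dots,S^m_\mu$.

Let $\Psi$ be the intersection of the sets that Lemma~\ref{lem:stable} gives for
$S^1,\dots,S^m$. It contains $\lambda$, so by Lemma~\ref{lem:point} it contains
an independent $\mu\in\setA^p$. The sets $D^\mu_1,\dots,D^\mu_q$ are
$\setA$-semilinear and satisfy $\Sigma$. \qed

\section{Countermodels as Invariants}\label{sec:frames}

This section proves Lemma~\ref{lem:frames}. We may assume that the atoms of
$\theta$ are inequalities between terms. Let $\Phi$ consist of $0$ and all
subterms of $\theta$. Let $G=\Phi$, with an additional symbol $\varphi^\perp$
for each $\varphi\in\Phi$ if the type has involution. We work in $\setN^G$ and
write $[g]$ for the unit vector of $g\in G$. Let $J$ be the submonoid generated
by the vectors $[\oc\varphi]$ with $\oc\varphi\in\Phi$.

\subsection{The Constraint}

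There is one predicate $D_\varphi\subseteq\setN^G$ for each $\varphi\in\Phi$.
The constraint $\Sigma$ is the conjunction of three groups of conditions.

The first group describes the operations. Each condition is imposed for all
$m,n\in\setN^G$, whenever the terms it mentions belong to $\Phi$.
\[
\begin{array}{ll}
(\mathrm{id}) & [\varphi]\in D_\varphi\\
(\mathrm{cut}) & m\in D_\varphi\text{ and }n+[\varphi]\in D_\chi
                 \ \Rightarrow\ n+m\in D_\chi\\
(1) & n+[1]\in D_\chi\ \Leftrightarrow\ n\in D_\chi\\
(\cdot) & n+[\varphi\cdot\psi]\in D_\chi\ \Leftrightarrow\
          n+[\varphi]+[\psi]\in D_\chi\\
(\vee) & n+[\varphi\vee\psi]\in D_\chi\ \Leftrightarrow\
         n+[\varphi]\in D_\chi\text{ and }n+[\psi]\in D_\chi\\
(\wedge) & m\in D_{\varphi\wedge\psi}\ \Leftrightarrow\
           m\in D_\varphi\text{ and }m\in D_\psi\\
(\to) & m\in D_{\varphi\to\psi}\ \Leftrightarrow\ m+[\varphi]\in D_\psi
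\end{array}
\]
The features of the type add the following conditions.
\[
\begin{array}{ll}
(\mathrm{bounds}) & n+[\bot]\in D_\chi,\qquad m\in D_\top\\
(\mathrm{inv}) & m\in D_\varphi\ \Leftrightarrow\ m+[\varphi^\perp]\in D_0\\
(\oc\mathrm{w}) & n\in D_\chi\ \Rightarrow\ n+[\oc\varphi]\in D_\chi\\
(\oc\mathrm{c}) & n+2[\oc\varphi]\in D_\chi\ \Rightarrow\
                  n+[\oc\varphi]\in D_\chi\\
(\oc\mathrm{d}) & [\oc\varphi]\in D_\varphi\\
(\oc\mathrm{p}) & m\in J\text{ and }m\in D_\varphi\ \Rightarrow\
                  m\in D_{\oc\varphi}
\end{array}
\]

The second group describes the clauses of $\K$. A \emph{basic set} is a
translate $D_\chi-n$. Consider a clause~\eqref{eq:clause}. Assign a vector
$a_l\in\setN^G$ to each variable $x_l$, and a basic set $H(y)$ to each
right-hand variable $y$. Put $H(0)=D_0$. For a product $t$ of variables, let
$t(a)$ be the corresponding sum of the vectors $a_l$. We require, for every such
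assignment, that
\[ s_i(a)\in H(z_i)\text{ for all }i
   \quad\Longrightarrow\quad t_j(a)\in H(y_j)\text{ for some }j. \]
There are finitely many choices for the indices $\chi$, and the vectors are
universally quantified. So this is a constraint.

The third group is the formula $\theta$, with each atom $\varphi\le\psi$
replaced by $[\varphi]\in D_\psi$.

\subsection{From Algebras to Sets of Vectors}

Suppose that a valuation $v$ in $A\in\K$ satisfies $\theta$. Let
$h:\setN^G\to A$ be the monoid homomorphism with $h([\varphi])=v(\varphi)$ and
$h([\varphi^\perp])=v(\varphi)\to0$. Put
$D_\varphi=\{m\mid h(m)\le v(\varphi)\}$.

The conditions of the first group are instances of the laws of $A$. For
$(\vee)$ and (bounds), use residuation. For $(\oc\mathrm{p})$, note that $h(m)$
is open when $m\in J$. For the second group, we have
$D_\chi-n=\{m\mid h(m)\le h(n)\to v(\chi)\}$, so each condition is an instance
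of the corresponding clause in $A$. The third group holds because
$[\varphi]\in D_\psi$ means $v(\varphi)\le v(\psi)$. This proves part (1) of the
lemma.

\subsection{From Sets of Vectors to Algebras}

Consider a model of $\Sigma$. Call a subset of $\setN^G$ \emph{closed} if it is
an intersection of basic sets, and let $\cl(X)$ be the least closed set
containing $X$. Translates of closed sets are closed. Hence the set
$X\to Y=\{m\mid m+X\subseteq Y\}$ is closed whenever $Y$ is, and
$\cl(X)+\cl(Y)\subseteq\cl(X+Y)$. The closed sets therefore form a bounded
$\FLe$-algebra $B$, ordered by inclusion, with
\[ X\wedge Y=X\cap Y,\qquad X\vee Y=\cl(X\cup Y),\qquad X\cdot Y=\cl(X+Y). \]
Its unit is the closure of the zero vector, and its constant $0$ is $D_0$.

\paragraph{Features}
With involution, (inv) shows that every basic set is a translate of $D_0$. So
every closed set has the form $U\to D_0$ for some set $U$. Such sets are fixed
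by double negation.

With storage, put $\oc X=\cl(X\cap J)$. The laws $\oc X\subseteq X$,
$\oc\oc X=\oc X$ and $\oc1=1$ are immediate. Let $Z$ be closed and $m\in J$. By
$(\oc\mathrm{w})$ we have $Z+m\subseteq Z$. By $(\oc\mathrm{c})$, $2m\in Z$
implies $m\in Z$. The first property gives
$(X\cap J)+(Y\cap J)\subseteq X\cap Y\cap J$. The second gives
$X\cap Y\cap J\subseteq\cl((X\cap J)+(Y\cap J))$. Hence
$\oc X\cdot\oc Y=\oc(X\wedge Y)$.

\paragraph{Clauses}
Suppose that closed sets $X_l$ and $Y_j$, assigned to $x_l$ and $y_j$, satisfy
all premises of a clause~\eqref{eq:clause} and none of its conclusions. For each
$j$, we can choose vectors $a_l\in X_l$ for the variables of $t_j$ such that
$t_j(a)\notin Y_j$. Each $x_l$ occurs exactly once in the conclusions, so this
defines exactly one vector $a_l$ for each $l$. If $y_j$ is a variable, choose a
basic set $H(y_j)\supseteq Y_j$ that omits $t_j(a)$. The premises give
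$s_i(a)\in H(z_i)$ for all $i$. This contradicts the second group of conditions.
Hence $B\in\K$.

\paragraph{The valuation}
By (id) and (cut), we have $D_\varphi=\cl(\{[\varphi]\})$. Interpret each
variable $p$ by $D_p$. We check by induction that each $\varphi\in\Phi$ takes
the value $D_\varphi$.
\begin{itemize}
\item For $1$, $\cdot$, $\vee$ and $\bot$, the conditions say that $D_\varphi$
and the intended value are contained in the same basic sets.
\item For $0$, $\wedge$ and $\top$, the claim is immediate.
\item For $\to$, we have
$D_{\varphi\to\psi}=\{[\varphi]\}\to D_\psi=D_\varphi\to D_\psi$.
\item For $\oc$, condition $(\oc\mathrm{d})$ gives
$D_{\oc\varphi}\subseteq\oc D_\varphi$, and $(\oc\mathrm{p})$ gives the converse
inclusion.
\end{itemize}
Finally, $D_\varphi\subseteq D_\psi$ holds if and only if $[\varphi]\in D_\psi$.
By the third group of conditions, $\theta$ holds in $B$. This proves
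Lemma~\ref{lem:frames}. \qed

\section{From Invariants to Decision Procedures}\label{sec:wrapup}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\K$ be a narrow analytic class. We first show that it gives rise to narrow
quasi-orders.

\begin{lemma}\label{lem:pullback}
Let $A\in\K$, and let $h:\setN^d\to A$ be a monoid homomorphism. The quasi-order
that relates $x$ to $y$ when $h(x)\le h(y)$ is narrow.
\end{lemma}
\begin{proof}
It is compatible, and (N1) holds because the image of $h$ is a finitely
generated submonoid. If (N2) failed, then for every $k$ some $a\in A$ would have
pairwise incomparable powers $a^0,\dots,a^k$. The class $\K$ is first-order
definable. By compactness, some member of $\K$ would contain an element whose
powers form an infinite antichain.
\end{proof}

We must decide whether a quantifier-free formula $\theta$ is satisfiable in
$\K$. Let $\Sigma$ be the constraint of Lemma~\ref{lem:frames}.

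If $\theta$ is satisfiable, then $\Sigma$ has a model whose predicates are
downward closed for a narrow quasi-order, by Lemmas~\ref{lem:frames}
and~\ref{lem:pullback}. Theorem~\ref{thm:geometry}, applied to their
complements, shows that they are $\setR$-semilinear. By
Theorem~\ref{thm:algebraic}, $\Sigma$ has an $\setA$-semilinear model.
Conversely, any model of $\Sigma$ shows that $\theta$ is satisfiable.

The algorithm runs two searches. The first enumerates tuples of
$\setA$-semilinear sets and tests each of them against $\Sigma$. The second
enumerates first-order proofs of the universal closure of $\neg\theta$ from the
finitely many axioms of $\K$. Exactly one search succeeds. \qed

\begin{remark}\label{rem:slice}
The algorithm only needs the predicates to be $\setR$-semilinear, and this can
happen for other reasons. The axiom $xy\le x\vee y\vee1$ is equivalent to an
analytic clause. It forces each predicate to contain $n+a+b$ whenever it
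contains $n$, $n+a$ and $n+b$. Sets with this property are
semilinear~\cite{ES69}. So every analytic class that satisfies this axiom also
has a decidable universal theory.
\end{remark}

\subsection{Proof of Corollary~\ref{cor:logics}}

Item (1) follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:examples}.

For item (2), we use the completeness theorem of Metcalfe and
Montagna~\cite{MM07}. A formula $\varphi$ is deducible in UL from
$\gamma_1,\dots,\gamma_r$ if and only if every bounded chain satisfies the
implication from $1\le\gamma_1\wedge\dots\wedge\gamma_r$ to $1\le\varphi$. The
same holds for IUL and bounded involutive chains. These are universal sentences.

For item (3), it suffices to show that the logic is sound and complete for
chains with bounds, involution and storage. It is sound, because $b\le c$
implies $\oc(b\to c)=1$.

For completeness, we use the usual prime filter argument. Let $A$ be the
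Lindenbaum algebra, and let $a$ be the class of an unprovable formula, so that
$1\not\le a$. By Zorn's lemma, there is a maximal submonoid $F$ of open elements
that contains no element below $a$. Write $b\preceq c$ if $fb\le c$ for some
$f\in F$. This quasi-order induces a congruence of $A$. For the operation $\oc$,
note that $fb\le c$ implies $f\cdot\oc b\le\oc c$, since $f\cdot\oc b$ is open.
The quotient has the same type as $A$, it is ordered by $\preceq$, and
$1\not\preceq a$.

It remains to see that the quotient is a chain. Let $p=\oc(b\to c)$ and
$q=\oc(c\to b)$. If neither is in $F$, maximality gives $f,g\in F$ with
$fp\le a$ and $gq\le a$. The axiom gives $1\le p\vee q$, so
$fg\le fgp\vee fgq\le a$, a contradiction. Hence $p\in F$ or $q\in F$, which
gives $b\preceq c$ or $c\preceq b$. \qed

\subsection{Invariants of Bounded Width for Counter Systems}

The \emph{width} of a set $X\subseteq\setN^d$ is the supremum of the sizes of
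families of translates of $X$ that are pairwise incomparable under inclusion.
Half-spaces have width one. Sets that are upward or downward closed for $\le$
have finitely many translates, and hence finite width.

\begin{theorem}\label{thm:width}
Given a constraint and $k\ge1$, it is decidable whether the constraint has a
model in which every predicate has width at most $k$. If it does, it has such a
model made of $\setA$-semilinear sets.
\end{theorem}
\begin{proof}
Having width at most $k$ is itself a constraint on a predicate $D$. It says that
there are no vectors $x_0,\dots,x_k$ and $z_{ij}$ such that $x_i+z_{ij}\in D$
and $x_j+z_{ij}\notin D$ for all $i\ne j$. Add this condition for each
predicate, and call the result $\Sigma$.

In a model of $\Sigma$, a predicate $D$ is upward closed for the quasi-order
defined by $D-x\subseteq D-y$, and this quasi-order is narrow. By
Theorems~\ref{thm:geometry} and~\ref{thm:algebraic}, if $\Sigma$ has a model
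then it has an $\setA$-semilinear one, which we find by enumeration. If it has
none, then by propositional compactness finitely many ground instances of
$\Sigma$ are contradictory, and we find these by enumeration too.
\end{proof}

In particular, one can decide whether a counter system has an inductive
invariant of width at most $k$ that avoids a given semilinear set. The system
may have states, branching, alternation and zero tests.

\section{Conclusion}

For analytic classes of commutative residuated lattices, the absence of infinite
antichains is enough for decidability. This settles uninorm logic and its
involutive version, and places them under the same theorem as the logics with
contraction or weakening.

Our algorithm comes with no complexity bound. The family it covers includes
logics that are not primitive recursive~\cite{Urq99}, but UL itself may be much
easier. We also do not know whether irrational slopes are ever needed for the
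constraints of Section~\ref{sec:frames}. Finally, our condition is only a
sufficient one, and Remark~\ref{rem:slice} gives a second source of semilinear
invariants. A classification of all analytic classes with a decidable universal
theory would have to bridge the gap between these conditions and the
undecidability results of~\cite{GSJ22}.

\end{document}
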